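\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic optimization by resampling and truncation]
{Ergodic optimization on the Dyck-Motzkin shifts by resampling and truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shinoda, Takahasi and Yamamoto proved three facts about every Dyck-Motzkin shift: a generic continuous function has only maximizing measures of zero entropy; a dense set of continuous functions has uncountably many fully supported Bernoulli maximizing measures; and the ergodic measures form a path connected and locally path connected space. We give a short proof of all three. The paths come from one explicit deformation of measures, which restarts a process at random times and then corrects the indices of its right brackets. The functions come from truncating Birkhoff averages, without convex duality.
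\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$. We write $M(X,T)$ for the $T$-invariant Borel probability measures with the weak* topology, $M^{\rm e}(X,T)$ for the ergodic ones, and $C(X)$ for the real continuous functions with the supremum norm $\|\cdot\|$. For $f\in C(X)$ put $\mu(f)=\int f{\rm d}\mu$ and
\[\Lambda_T(f)=\max\{\mu(f)\colon\mu\in M(X,T)\}.\]
The measures that realize this maximum are called {\it $f$-maximizing}, and they form a set $M_{\rm max}(f)$. Ergodic optimization asks what these measures look like; see \cite{Jen19} for a survey.

For merely continuous functions, two opposite behaviors coexist. Br\'emont \cite{Bre08} and Morris \cite{Mor10} showed that on a topologically mixing Markov shift, among other systems, maximizing measures generically have zero entropy. On the same shifts, Shinoda \cite{Shi18} found a dense set of functions with uncountably many fully supported ergodic maximizing measures of positive entropy. Shinoda, Takahasi and Yamamoto \cite{STYa} extended both results to a class of non-Markov shifts with a unique measure of maximal entropy. The Dyck shift has two ergodic measures of maximal entropy \cite{Kri74}, and so lies outside that class. The same authors treated it, together with the Motzkin shift, in \cite{STYb}. The purpose of this paper is to give a short proof of the two theorems of \cite{STYb}.

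\subsection{Ergodic optimization for continuous functions}
The Dyck-Motzkin shifts, defined in Section~\ref{dyck}, consist of the sequences of brackets and neutral symbols in which no bracket is closed by one of a different kind. Let $h(\mu)$ denote the entropy of $\mu$. We call $\mu$ {\it Bernoulli} if the system it defines is isomorphic to a non-trivial Bernoulli shift.

\begin{thmA}[\cite{STYb}]
The following hold for every Dyck-Motzkin shift $\Sigma_D$.
\begin{itemize}
\item[(a)] The functions $f$ such that $h(\mu)=0$ for every $\mu\in M_{\rm max}(f)$ form a dense $G_\delta$ subset of $C(\Sigma_D)$.
\item[(b)] The functions $f$ such that $M_{\rm max}(f)$ contains uncountably many fully supported Bernoulli measures form a dense subset of $C(\Sigma_D)$.
\end{itemize}
\end{thmA}

In \cite{STYb}, part (a) is derived from Morris's genericity theorem. For part (b), the ergodic measures are sorted into three classes and carried to two full shifts by Krieger's coding. There, infinitely many paths given by Sigmund's theorem \cite{Sig77} are constructed, and these are carried back and concatenated. The function is then produced by an argument of Israel \cite{Isr79} and Shinoda \cite{Shi18}, which uses the Bishop-Phelps theorem and the fact that ergodic decomposition is an isometry. The Bishop-Phelps method is also the one used in \cite{STYa} and in the recent work \cite[Section~7.2]{HLT26}.

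We keep Shinoda's idea of working along a path of almost maximizing measures, and replace the rest by two direct constructions.
\begin{itemize}
\item[(1)] {\it Resampling.} Restart a stationary process at independent random times of density $t$, write a random letter at each restart, and give every right bracket the index of the left bracket it closes. As $t$ varies, this traces a path of fully supported ergodic measures.
\item[(2)] {\it Truncation.} Subtract from $f$ the excess of a long Birkhoff average of $f$ over a constant, and iterate. This makes a whole compact set of almost maximizing ergodic measures exactly maximizing.
\end{itemize}
Both parts of Theorem~A then follow from a single perturbation. We use no result of \cite{STYb}. Apart from textbook facts, the one theorem we quote is Ornstein's theorem on factors of Bernoulli shifts \cite{Orn70}. It serves only to justify the word `Bernoulli', as the Friedman-Ornstein theorem does in \cite{STYb}.

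Several ingredients have earlier sources. Recovering the index of a right bracket from its left partner is Krieger's idea \cite[Section~4]{Kri74}; we use it to retract the full shift onto $\Sigma_D$. Versions of Lemmas~\ref{word}(a) and~\ref{drift} appear in \cite{Kri74,RY26,STYb}. Approximating a process by independent blocks is classical \cite{Par61,Shields}, and so is replacing a function by its Birkhoff average. The results closest to (2) that we know are Jenkinson's theorem that every non-empty compact set of ergodic measures is the set of ergodic maximizing measures of some function \cite{Jen06}, and Hedges's formula for the distance to the functions maximized by one given ergodic measure \cite[Theorem~3.1]{Hed26}. Both rest on the theory of Choquet simplices.

\subsection{Connectedness of spaces of ergodic measures}
A space is {\it locally path connected} if its path connected open subsets form a base of its topology. Construction (1) depends continuously on the initial measure as well as on $t$, and this gives the second theorem of \cite{STYb}.

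\begin{thmB}[\cite{STYb}]
For every Dyck-Motzkin shift, the ergodic shift-invariant Borel probability measures form a path connected and locally path connected space in the weak* topology.
\end{thmB}

Path connectedness for mixing Markov shifts goes back to Sigmund \cite{Sig77}, and for hereditary shifts to Konieczny, Kupsa and Kwietniak \cite{KKK18}. For the Dyck shift, a sketch by Climenhaga is reported in \cite{STYb}.

Section~2 constructs the retraction onto $\Sigma_D$. Section~3 carries out (1). Section~4 carries out (2) and proves Theorems~A and~B.

\section{Preliminaries}
We fix notation in Section~\ref{notation} and describe the Dyck-Motzkin shifts in Section~\ref{dyck}. In Section~\ref{retraction} we define the retraction and find measures at which it acts continuously.

\subsection{Basic terms and notation}\label{notation}
Let $D$ be a finite alphabet and let $\sigma$ be the left shift on $D^{\mathbb Z}$. For a subshift $\Sigma\subset D^{\mathbb Z}$ we abbreviate $M(\Sigma,\sigma)$ and $M^{\rm e}(\Sigma,\sigma)$ to $M(\Sigma)$ and $M^{\rm e}(\Sigma)$, and we view them as subspaces of $M(D^{\mathbb Z})$. For a word $\omega$ of length $n$ put $[\omega]=\{y\in D^{\mathbb Z}\colon y_1\cdots y_n=\omega\}$. Invariant measures converge if and only if their values on every $[\omega]$ do. A {\it $CO$-measure} is the uniform distribution on a periodic orbit. The image of a measure $\nu$ under a map $R$ is written $R_*\nu$.

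Besides the theorems of Birkhoff and Dini and the ergodic decomposition, we use the following facts.
\begin{itemize}
\item[(F1)] If $\nu_n\to\nu$ weak* and a Borel map $R$ between compact metric spaces is continuous at $\nu$-almost every point, then $R_*\nu_n\to R_*\nu$ \cite[Theorem~2.7]{Bil99}.
\item[(F2)] For a subshift $\Sigma$, entropy is upper semicontinuous on $M(\Sigma)$ \cite[Theorem~8.2]{Wal82}.
\item[(F3)] Every non-trivial measurable factor of a finite-valued i.i.d.\ process is Bernoulli \cite{Orn70}.
\end{itemize}

\subsection{The Dyck-Motzkin shift}\label{dyck}
Fix integers $M\geq2$ and $N\geq0$. From now on $D$ consists of {\it left brackets} $\alpha_1,\ldots,\alpha_M$, {\it right brackets} $\beta_1,\ldots,\beta_M$, and $N$ {\it units}. Words are multiplied out in the monoid with zero in which every unit equals $1$, and $\alpha_k\beta_\ell$ equals $1$ if $k=\ell$ and $0$ otherwise. The non-zero elements of this monoid have the normal form
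\begin{equation}\label{normal}
\beta_{k_1}\cdots\beta_{k_r}\alpha_{\ell_1}\cdots\alpha_{\ell_s}\qquad(r,s\geq0).
\end{equation}
A word is {\it admissible} if its product is not $0$. The {\it Dyck-Motzkin shift} $\Sigma_D$ is the set of $x\in D^{\mathbb Z}$ all of whose finite subwords are admissible.

Let $G(\omega)$ be the number of left brackets minus the number of right brackets in a word $\omega$. Let $y$ be a word or a point of $D^{\mathbb Z}$, and suppose $y_j$ is a right bracket. We call it {\it matched} if $G(y_i\cdots y_j)=0$ for some $i<j$. The letter at the largest such $i$ is then its {\it partner}. As $i$ decreases from $j$, the integer $G(y_i\cdots y_j)$ starts at $-1$ and moves by at most $1$ at each step. So a partner is always a left bracket, and
\begin{equation}\label{unmatched}
G(y_i\cdots y_j)\leq-1\ \text{ for all $i\leq j$, if $y_j$ is unmatched.}
\end{equation}

\begin{lemma}\label{word}
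Let $\omega$ be a word in $D$.
\begin{itemize}
\item[(a)] $\omega$ is admissible if and only if each of its matched right brackets has the same index as its partner.
\item[(b)] If $\omega$ is admissible, there is a word $u$ such that $u\omega$ is admissible and has no unmatched right bracket.
\end{itemize}
\end{lemma}
\begin{proof}
Delete the units of $\omega$, and then delete adjacent pairs $\alpha_k\beta_\ell$ as long as possible. Each deleted segment has $G=0$ and has no suffix with $G>0$, so the remaining right brackets keep their partners and acquire no new ones. We end with a word of the form \eqref{normal}, in which nothing is matched. Thus the deleted pairs are exactly the pairs of partners in $\omega$. The product of $\omega$ is the final word if all these pairs have equal indices, and is $0$ otherwise. This proves (a). For (b), take $u=\alpha_{k_r}\cdots\alpha_{k_1}$, with $k_1,\ldots,k_r$ as in the final word.
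\end{proof}

Whether $y_i$ is the partner of $y_j$ depends only on $y_i\cdots y_j$. Hence a point of $D^{\mathbb Z}$ lies in $\Sigma_D$ if and only if each of its matched right brackets has the index of its partner.

The {\it drift} of $\nu\in M(D^{\mathbb Z})$ is $d(\nu)=\int G(y_0){\rm d}\nu(y)$, a continuous affine function of $\nu$. Put
\[E_+=\{\mu\in M^{\rm e}(\Sigma_D)\colon d(\mu)\geq0\},\qquad E_-=\{\mu\in M^{\rm e}(\Sigma_D)\colon d(\mu)\leq0\}.\]
Reversing a sequence and exchanging each $\alpha_k$ with $\beta_k$ respects the relations of the monoid. It therefore defines an involution $\iota$ of $\Sigma_D$ with $\iota\circ\sigma=\sigma^{-1}\circ\iota$. The homeomorphism $\iota_*$ of $M(\Sigma_D)$ exchanges $E_+$ and $E_-$. It preserves the classes of $CO$-measures, fully supported measures and Bernoulli measures, the last because a Bernoulli shift is isomorphic to its inverse. The words `by symmetry' will refer to $\iota_*$.

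\subsection{A retraction of the full shift}\label{retraction}
For $y\in D^{\mathbb Z}$, let $R(y)$ be obtained by giving every matched right bracket the index of its partner and leaving all other letters alone. This changes neither the partners nor the values $G(y_j)$. So $R\colon D^{\mathbb Z}\to\Sigma_D$ is a Borel map that commutes with $\sigma$ and fixes $\Sigma_D$ pointwise, and $R_*\colon M(D^{\mathbb Z})\to M(\Sigma_D)$ preserves the drift.

\begin{lemma}\label{support}
If $\nu\in M(D^{\mathbb Z})$ is fully supported, then $R_*\nu$ is fully supported on $\Sigma_D$.
\end{lemma}
\begin{proof}
Let $\omega$ be admissible and take $u$ from Lemma~\ref{word}(b). The map $R$ does not alter any occurrence of $u\omega$. Hence $R_*\nu[\omega]\geq R_*\nu[u\omega]\geq\nu[u\omega]>0$.
\end{proof}

\begin{lemma}\label{drift}
Let $\nu\in M^{\rm e}(D^{\mathbb Z})$ satisfy $d(\nu)\geq0$. Then $\nu$-almost every point has no unmatched right bracket, and $R_*$ is continuous at $\nu$.
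\end{lemma}
\begin{proof}
Let $Z$ be the set of points with an unmatched right bracket at position $0$, and suppose $\nu(Z)>0$. For a $\nu$-typical point $y$, let $j_1<j_2<\cdots$ be the non-negative positions of its unmatched right brackets. Cutting after each of these positions and applying \eqref{unmatched} gives $G(y_0\cdots y_{j_r})\leq-r$. Divide by $j_r$ and let $r\to\infty$. Birkhoff's theorem yields $d(\nu)\leq-\nu(Z)<0$, a contradiction. So $\nu(Z)=0$, and the first assertion follows by invariance.

If $y$ has no unmatched right bracket, then each coordinate of $R$ is constant near $y$, and so $R$ is continuous at $y$. The second assertion now follows from (F1).
\end{proof}

\section{On paths of ergodic measures}
In Section~\ref{statement} we state the properties of the deformation, and in Section~\ref{resample} we construct it. In Section~\ref{approx} we apply it to a periodic orbit.

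\subsection{A precise statement}\label{statement}
\begin{prop}\label{deform}
There is a map $\Phi\colon M(\Sigma_D)\times[0,1]\to M(\Sigma_D)$ with $\Phi(\nu,0)=\nu$ for all $\nu$, and with the following properties.
\begin{itemize}
\item[(a)] If $d(\nu)\geq0$ and $t>0$, then $\Phi(\nu,t)$ belongs to $E_+$ and is fully supported on $\Sigma_D$. If moreover $\nu$ is a $CO$-measure, then $\Phi(\nu,t)$ is Bernoulli.
\item[(b)] $\Phi$ is continuous at $(\nu,t)$ if $d(\nu)\geq0$ and $t>0$, and also if $\nu\in E_+$ and $t=0$.
\end{itemize}
\end{prop}

\subsection{Proof of Proposition~\ref{deform}}\label{resample}
Let $\nu\in M(\Sigma_D)$ and $t\in(0,1]$. Take mutually independent random variables $a_i$, $z^i$ $(i\in\mathbb Z)$ as follows. Each $z^i$ is a point of $\Sigma_D$ with law $\nu$. Each $a_i$ equals a blank symbol $*$ with probability $1-t$, and equals any given letter of $D$ with probability $t/\#D$. Almost surely we can define $y\in D^{\mathbb Z}$ by
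\[y_j=\begin{cases}a_j&\text{if }a_j\neq*,\\
z^m_{j-m}&\text{if }a_j=*,\text{ where }m=\max\{i<j\colon a_i\neq*\}.\end{cases}\]
Thus every run of blanks is filled with a fresh sample of $\nu$. Let $\nu_t$ be the law of $y$. The rule commutes with the shift, so $\nu_t$ is a factor of the i.i.d.\ process $(a_i,z^i)_{i\in\mathbb Z}$. In particular $\nu_t\in M^{\rm e}(D^{\mathbb Z})$. We put $\nu_0=\nu$ and define
\[\Phi(\nu,t)=R_*\nu_t\quad\text{for }t\in[0,1].\]
Since $R$ fixes $\Sigma_D$, we have $\Phi(\nu,0)=\nu$.

Let $\omega$ be a word of length $n$. Conditioning on $(a_i)_{i\in\mathbb Z}$ and using the invariance of $\nu$, we get
\begin{equation}\label{formula}
\nu_t[\omega]=\sum_{I\subset\{1,\ldots,n\}}\left(\frac{t}{\#D}\right)^{\#I}(1-t)^{n-\#I}\prod_J\nu[\omega_J].
\end{equation}
Here $I$ is the set of non-blank positions, $J$ runs over the maximal intervals of $\{1,\ldots,n\}\setminus I$, and $\omega_J$ is the subword of $\omega$ on $J$. The formula also holds for $t=0$, when only $I=\emptyset$ contributes. It has three consequences:
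\begin{itemize}
\item[(i)] $(\nu,t)\mapsto\nu_t$ is continuous on $M(\Sigma_D)\times[0,1]$, because the right side is a polynomial in $t$ and finitely many cylinder values of $\nu$;
\item[(ii)] $\nu_t$ is fully supported on $D^{\mathbb Z}$ for $t>0$, because $\nu_t[\omega]\geq(t/\#D)^n$;
\item[(iii)] $d(\nu_t)=(1-t)d(\nu)$, by the case $n=1$.
\end{itemize}

Let $d(\nu)\geq0$ and $t>0$. The measure $\Phi(\nu,t)$ is a factor of $(a_i,z^i)_{i\in\mathbb Z}$, hence ergodic. Its drift is non-negative by (iii), and it is fully supported by (ii) and Lemma~\ref{support}. If $\nu$ is a $CO$-measure, then $(a_i,z^i)$ takes finitely many values, and (F3) shows that $\Phi(\nu,t)$ is Bernoulli. This proves (a). In both cases of (b), $\nu_t$ is ergodic with non-negative drift. So (b) follows from (i) and Lemma~\ref{drift}.\qed

\subsection{Approximation of ergodic measures}\label{approx}
\begin{prop}\label{compact}
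Let $U$ be an open subset of $M(\Sigma_D)$ that meets $M^{\rm e}(\Sigma_D)$. Then $U$ contains an uncountable compact set $K$ such that one element of $K$ is a $CO$-measure and all the others are fully supported and Bernoulli.
\end{prop}
\begin{proof}
Let $\mu\in U$ be ergodic. By symmetry we may assume $\mu\in E_+$. By Birkhoff's theorem there is a point $x$ in whose forward half every word $\omega$ has frequency $\mu[\omega]$. Let $\rho_n\in M(D^{\mathbb Z})$ be the $CO$-measure of the sequence that repeats $x_1\cdots x_n$ periodically. Then $\rho_n\to\mu$, and Lemma~\ref{drift} gives $R_*\rho_n\to R_*\mu=\mu$. Since $R$ commutes with $\sigma$, each $R_*\rho_n$ is a $CO$-measure. Hence $U$ contains a $CO$-measure $\rho$.

By symmetry again we may assume $\rho\in E_+$. By Proposition~\ref{deform}, $t\mapsto\Phi(\rho,t)$ is a continuous path that starts at $\rho$ and consists of fully supported Bernoulli measures for $t>0$. For small $\delta>0$, the compact connected set $K=\{\Phi(\rho,t)\colon0\leq t\leq\delta\}$ lies in $U$. It has at least two points, because $\rho$ is not fully supported on the infinite set $\Sigma_D$. A connected metric space with at least two points is uncountable.
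\end{proof}

\section{Proofs of the main results}
Section~\ref{truncation} contains the perturbation lemma, which holds for any continuous map of a compact metric space. Theorems~A and~B are proved in Sections~\ref{pfA} and~\ref{pfB}.

\subsection{Truncation of Birkhoff averages}\label{truncation}
\begin{lemma}\label{flat}
Let $T$ be a continuous map of a compact metric space $X$, and let $K\subset M^{\rm e}(X,T)$ be non-empty and compact. Let $f\in C(X)$ and $\varepsilon>0$ satisfy $\mu(f)>\Lambda_T(f)-\varepsilon$ for all $\mu\in K$. Then there is $g\in C(X)$ with $\|g-f\|<2\varepsilon$ and $K\subset M_{\rm max}(g)$.
\end{lemma}
\begin{proof}
For $\varphi\in C(X)$ put $\Delta(\varphi)=\Lambda_T(\varphi)-\min_{\mu\in K}\mu(\varphi)$. The function $\Delta$ is continuous and non-negative, and $\Delta(\varphi)=0$ means $K\subset M_{\rm max}(\varphi)$. The hypothesis says that $\Delta(f)<\varepsilon$. It suffices to deduce from it that there is $f'\in C(X)$ with
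\begin{equation}\label{step}
\|f'-f\|<\varepsilon\quad\text{and}\quad\Delta(f')<\varepsilon/2.
\end{equation}
Indeed, repeating this step with $\varepsilon/2,\varepsilon/4,\ldots$ produces a uniformly convergent sequence, whose limit $g$ satisfies $\|g-f\|<2\varepsilon$ and $\Delta(g)=0$.

Write $s^+=\max\{s,0\}$, and put
\[c=\min_{\mu\in K}\mu(f),\qquad A_n=\frac1n\sum_{i=0}^{n-1}f\circ T^i,\qquad f'=f-(A_n-c)^+.\]
We show that \eqref{step} holds when $n$ is a large power of $2$.

For all large $n$ we have $A_n<c+\varepsilon$ on $X$. Otherwise, a limit of empirical measures along longer and longer orbit segments would be an invariant measure $\nu$ with $\nu(f)\geq c+\varepsilon>\Lambda_T(f)$. This gives $\|f'-f\|<\varepsilon$.

Every $\nu\in M(X,T)$ satisfies $\nu(f)=\nu(A_n)$, and hence
\[\nu(f')=\nu(\min\{A_n,c\})=c-e_n(\nu),\quad\text{where }e_n(\nu)=\nu\big((c-A_n)^+\big)\geq0.\]
Therefore $\Lambda_T(f')\leq c$ and $\Delta(f')\leq\max_Ke_n$. Each $\mu\in K$ is ergodic with $\mu(f)\geq c$, so $e_n(\mu)\to0$ by Birkhoff's theorem and bounded convergence. The functions $e_n$ are continuous. They satisfy $e_{2n}\leq e_n$, because $A_{2n}=(A_n+A_n\circ T^n)/2$ and $s\mapsto s^+$ is convex. By Dini's theorem, $e_{2^k}\to0$ uniformly on $K$. This gives $\Delta(f')<\varepsilon/2$.
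\end{proof}

\subsection{Proof of Theorem~A}\label{pfA}
Let $f\in C(\Sigma_D)$ and $\varepsilon>0$. By ergodic decomposition, the open set
\[U=\{\mu\in M(\Sigma_D)\colon\mu(f)>\Lambda_\sigma(f)-\varepsilon\}\]
contains an ergodic measure. Take $K\subset U$ from Proposition~\ref{compact}. Lemma~\ref{flat} gives $g$ with $\|g-f\|<2\varepsilon$ and $K\subset M_{\rm max}(g)$. This proves (b).

Let $\rho$ be the $CO$-measure in $K$ and let $O$ be its orbit. Choose a compatible metric on $\Sigma_D$ that is bounded by $1$, and put $\tilde g=g-\varepsilon\,{\rm dist}(\cdot,O)$. Every $\nu\in M(\Sigma_D)$ other than $\rho$ has $\nu(O)<1$, so
\[\nu(\tilde g)<\nu(g)\leq\rho(g)=\rho(\tilde g).\]
Thus $M_{\rm max}(\tilde g)=\{\rho\}$. As $h(\rho)=0$ and $\|\tilde g-f\|<3\varepsilon$, the set in (a) is dense.

Its complement is the union over $k\geq1$ of the sets
\[F_k=\{\varphi\in C(\Sigma_D)\colon h(\mu)\geq1/k\text{ for some }\mu\in M_{\rm max}(\varphi)\}.\]
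Suppose $\varphi_n\to\varphi$, $\mu_n\in M_{\rm max}(\varphi_n)$ and $h(\mu_n)\geq1/k$. Any limit point $\mu$ of the $\mu_n$ satisfies $\mu(\varphi)=\lim_n\Lambda_\sigma(\varphi_n)=\Lambda_\sigma(\varphi)$, and $h(\mu)\geq1/k$ by (F2). So each $F_k$ is closed, which proves (a).\qed

\subsection{Proof of Theorem~B}\label{pfB}
Let $\mu,\mu'\in E_+$ and $\delta\in(0,1]$. By Proposition~\ref{deform},
\begin{equation}\label{path}
s\in[0,1]\mapsto\Phi\big((1-s)\mu+s\mu',\ \delta s(1-s)\big)
\end{equation}
is a continuous path in $E_+$ from $\mu$ to $\mu'$. So $E_+$ is path connected, and by symmetry so is $E_-$. Both contain the $CO$-measure of $\cdots\alpha_1\beta_1\alpha_1\beta_1\cdots$. Hence their union $M^{\rm e}(\Sigma_D)$ is path connected.

Next let $U\subset M(\Sigma_D)$ be open and let $\mu\in U\cap E_+$. Since $\Phi$ is continuous at $(\mu,0)$, there are a convex neighborhood $V$ of $\mu$ and $\delta\in(0,1]$ with $\Phi(V\times[0,\delta])\subset U$. For every $\mu'\in V\cap E_+$, the path \eqref{path} lies in $U\cap E_+$. By symmetry the same holds with $E_-$ in place of $E_+$.

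Now let $\mu\in U$ be any ergodic measure. If $d(\mu)=0$, intersect the two neighborhoods just found. If $d(\mu)\neq0$, shrink the relevant one so that $d$ has constant sign on it. In either case, all ergodic measures near $\mu$ are joined to $\mu$ by paths in $U\cap M^{\rm e}(\Sigma_D)$. So the path components of $U\cap M^{\rm e}(\Sigma_D)$ are open in $M^{\rm e}(\Sigma_D)$. As $U$ varies they form a base of path connected open sets.\qed

\begin{remark}
It is asserted in \cite[Section~4.3]{STYb} that $U\cap M^{\rm e}(\Sigma_D)$ is path connected for every convex open set $U$. That is more than Theorem~B needs, and it fails for $U=\{\mu\colon\mu[\alpha_1]+\mu[\beta_2]>1/2\}$. This set contains the point masses at the constant sequences $\alpha_1$ and $\beta_2$, which have drifts $1$ and $-1$. If $\mu$ is ergodic with zero drift, then almost surely every $\beta_2$ has its own partner $\alpha_2$ by Lemma~\ref{drift}. Invariance then gives $\mu[\alpha_1]+\mu[\beta_2]\leq\mu[\alpha_1]+\mu[\alpha_2]\leq1/2$. So the drift changes sign on $U\cap M^{\rm e}(\Sigma_D)$ without vanishing.
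\end{remark}

\end{document}
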